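\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dist}{\mathbf{dist}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Simple Distance Oracles and Spanners for Vertex-Labeled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be an undirected weighted graph on $n$ vertices, each of which carries one of $\ell$ labels. Chechik [ESA 2012] proved that the distance from a vertex to the nearest vertex with a given label can be estimated with stretch $4k-5$, in $O(k)$ time, by an oracle of expected size $O(kn\ell^{1/k})$. By a separate and longer argument, she also constructed a subgraph that preserves these distances with stretch $(4k+1)(1+\epsilon)$ and has $O(n\ell^{1/k}\log n\log D)$ edges, where $D$ is the diameter.

We give a short, self-contained proof of both results. The oracle consists of the usual pivots and a single table, and its stretch follows from the choice of a single threshold. The spanner is the same construction started from a different set of vertices. Its stretch improves to $4k-5$, and $D$ improves to $\min\{n,D\}$.
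\end{abstract}

\section{Introduction}

A \emph{distance oracle} is a compact data structure that estimates distances in a graph. It has \emph{stretch} $t$ if each estimate lies between the true distance and $t$ times that distance. Thorup and Zwick \cite{TZ05} constructed oracles with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$ from a hierarchy of random samples of the vertices.

Hermelin, Levy, Weimann and Yuster \cite{HLWY} introduced a variant for labeled graphs. Here $G=(V,E)$ is an undirected weighted graph with $n$ vertices and $m$ edges, and $V$ is partitioned into $\ell$ nonempty classes $V_\lambda$, one for each label $\lambda\in L$. A query $(v,\lambda)$ asks for $\dist(v,\lambda)$, the distance from $v$ to $V_\lambda$. They obtained stretch $4k-5$ with size $O(kn^{1+1/k})$, and stretch $2^k-1$ with size $O(kn\ell^{1/k})$. The main theorem of Chechik \cite{Che} achieves the smaller stretch and the smaller size together.

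\begin{theorem}[Chechik]\label{thm:oracle}
For every integer $k\ge2$ there is a vertex-label distance oracle with stretch $4k-5$, query time $O(k)$ and expected size $O(kn\ell^{1/k})$. Its expected construction time is $O(m\cdot\min\{n^{k/(2k-1)},\ell\})$.
\end{theorem}

Probst \cite{Pro} later reduced the query time to $O(\log k)$. Neiman and Spector \cite{NS} obtained stretch $2k-1$ with slower queries. They also gave a path-reporting version of Theorem~\ref{thm:oracle}, which uses the pairwise oracles of \cite{ES} and loses a factor $1+\epsilon$ in stretch and $n^{o(1)}$ in size.

All three papers reach $4k-5$ in two steps. They first obtain stretch $4k-3$ by the level-by-level analysis of \cite[Lemma A.1]{TZ01}. They then modify the oracle to save the remaining $2$, following \cite[Lemma A.2]{TZ01}; this step is written out in \cite{NS}. To get the stated construction time, \cite{Che} moreover uses one oracle for small $\ell$ and another for large $\ell$. The oracle below has one table, is the same for all $\ell$, and has stretch $4k-5$ from the start. Its analysis needs neither an induction over the levels nor a tie-breaking rule.

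The larger saving concerns spanners. Write $\dist(v,\lambda,H)$ for the distance in a subgraph $H$. Following \cite{Che}, $H$ is a \emph{vertex-label $t$-spanner} if $\dist(v,\lambda,H)\le t\cdot\dist(v,\lambda)$ for all $v$ and $\lambda$. For graphs of minimum edge weight $1$ and diameter $D$, Chechik constructs such spanners with $t=(4k+1)(1+\epsilon)$ and $O(n\ell^{1/k}\log n\log D)$ edges. She observes that her oracle does not appear to yield a spanner, and develops instead a two-stage ball-growing algorithm that is run for every distance scale and every scale of the number of edges on a path. We show that the oracle does yield a spanner, with better bounds.

\begin{theorem}\label{thm:spanner}
For every integer $k\ge2$, a vertex-label $(4k-5)$-spanner with $O(n\ell^{1/k}\log n\log h)$ edges can be constructed in expected polynomial time. Here $h<n$ is the largest number of edges on a shortest path of $G$.
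\end{theorem}

If all weights are at least $1$, then $h\le D$. Hence Theorem~\ref{thm:spanner} implies the spanner theorem of \cite{Che}, whose case $k=1$ follows from our case $k=2$. The remaining result of \cite{Che}, an oracle supporting label changes, is not treated here.

Most of our ingredients are known. Samples, pivots, bunches and pruned searches are due to \cite{TZ05}. Sampling at rate $\ell^{-1/k}$, merging bunches by label and tabulating the last level come from \cite{HLWY,Che}, as does the estimate of the construction time. Reversing the test on the lowest level is the idea of \cite[Lemma A.2]{TZ01}. Lemma~\ref{lem:key} is a direct form of the two lemmas of \cite{TZ01}, in the spirit of the gap arguments of \cite{WN,Pro}. For the spanner, we borrow from \cite{Che} the grouping of paths by their number of edges and the addition of one path per center and label. Hitting long paths with few vertices is a standard device \cite{UY}. What we add is the one-table form of the oracle, and the observation that starting the hierarchy from such a hitting set turns the oracle into a spanner of the same stretch.

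Throughout, $G$ is connected, weights are nonnegative, and $\log x$ means $\max\{1,\log_2x\}$. Hash tables have linear size, linear expected construction time and constant lookup time \cite{FKS}. As in \cite{Che,TZ05}, a shortest-path search is charged time linear in the number of edges it scans. This is justified in \cite{TZ05} by Thorup's algorithm \cite{Tho}; binary heaps would multiply the construction time by $\log n$.

Section~\ref{sec:oracle} proves Theorem~\ref{thm:oracle}, and Section~\ref{sec:spanner} proves Theorem~\ref{thm:spanner}.

\section{The Vertex-Label Distance Oracle}\label{sec:oracle}

We define the oracle and bound its size in Subsection~\ref{sub:data}, analyze queries in Subsection~\ref{sub:query}, and build it in Subsection~\ref{sub:time}.

\subsection{The Data Structure}\label{sub:data}

Let $q=\ell^{1/k}$, and start from a set $A_0\subseteq V$. For $1\le i\le k-1$, form $A_i$ by keeping each vertex of $A_{i-1}$ independently with probability $1/q$. Thus
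\begin{equation}\label{eq:top}
\E|A_{k-1}|=|A_0|\,q/\ell .
\end{equation}
Let $A_k=\emptyset$ and $\dist(v,\emptyset)=\infty$. For $i\ge1$ with $A_i\neq\emptyset$, the \emph{pivot} $p_i(v)$ is any vertex of $A_i$ nearest to $v$. Set $p_0(v)=v$. For $0\le i\le k-1$, the $i$-th \emph{bunch} of $u$ is
\[
B_i(u)=\{w\in A_i \mid \dist(u,w)<\dist(u,A_{i+1})\}.
\]
In particular, $B_{k-1}(u)=A_{k-1}$. Lemmas~\ref{lem:bunch}, \ref{lem:key} and \ref{lem:tree} below hold for every choice of $A_0$.

For the oracle, take $A_0=V$. Say that $u$ \emph{reports to} $w$ if $u\in B_0(w)$, or if $w\in B_i(u)$ for some $i\ge1$. Define
\[
T[w,\lambda]=\min\{\dist(u,w)\mid u\in V_\lambda \text{ and $u$ reports to $w$}\},
\]
with $\min\emptyset=\infty$. The oracle stores the finite entries of $T$ in a hash table. It also stores the pivots of each vertex and their distances from it.

\begin{lemma}\label{lem:bunch}
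$\E|B_i(u)|\le q$ for every $u\in V$ and $0\le i\le k-2$.
\end{lemma}
\begin{proof}
Fix $A_i$ and sort it by distance from $u$. If $|B_i(u)|\ge j$, then none of the first $j$ vertices is in $A_{i+1}$. Hence $\E|B_i(u)|\le\sum_{j\ge1}(1-1/q)^j\le q$. \qed
\end{proof}

\begin{lemma}\label{lem:size}
The oracle has expected size $O(knq)$.
\end{lemma}
\begin{proof}
The rows $w\in A_{k-1}$ contain $\ell|A_{k-1}|$ entries, which is $nq$ in expectation by \eqref{eq:top}. Any other finite entry is caused by a member of a bunch $B_i(\cdot)$ with $i\le k-2$. Each such membership causes only one entry, since a vertex has only one label. By Lemma~\ref{lem:bunch}, the expected number of these memberships is at most $knq$. The pivots take $O(kn)$ space. \qed
\end{proof}

\subsection{Answering Queries}\label{sub:query}

The answer to a query $(v,\lambda)$ is
\[
\min_i\ \bigl\{\dist(v,p_i(v))+T[p_i(v),\lambda]\bigr\},
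\]
where $i$ ranges over the nonempty levels. Computing it takes $O(k)$ time. The following lemma gives the stretch of both the oracle and the spanner.

\begin{lemma}\label{lem:key}
Let $u,v\in V$ and $\delta=\dist(u,v)$. At least one of the following holds.
\begin{itemize}
\item[(a)] $\dist(v,A_1)>\delta$.
\item[(b)] For some $1\le i\le k-1$, the pivot $w=p_i(v)$ satisfies $w\in B_i(u)$ and $\dist(v,w)\le(2k-3)\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Take the least $i\ge0$ with $\dist(v,A_{i+1})>(2i+1)\delta$. Since $A_k=\emptyset$, we have $i\le k-1$. If $i=0$, this is (a). Otherwise, by minimality, $w=p_i(v)$ exists and $\dist(v,w)\le(2i-1)\delta\le(2k-3)\delta$. Moreover,
\[
\dist(u,w)\le 2i\delta<\dist(v,A_{i+1})-\delta\le\dist(u,A_{i+1}),
\]
so $w\in B_i(u)$. \qed
\end{proof}

\begin{lemma}\label{lem:stretch}
The oracle has stretch $4k-5$.
\end{lemma}
\begin{proof}
The answer is never too small, because $T[w,\lambda]\ge\dist(w,\lambda)$ for all $w$. Let $u\in V_\lambda$ be nearest to $v$, and apply Lemma~\ref{lem:key}. In case (a) we have $u\in B_0(v)$, so $u$ reports to $w=p_0(v)=v$. In case (b), $u$ reports to $w=p_i(v)$. Either way, the answer is at most
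\[
\dist(v,w)+\dist(w,u)\le2\,\dist(v,w)+\delta\le(4k-5)\delta .
\]
\qed
\end{proof}

\subsection{Construction Time}\label{sub:time}

One search from each set $A_i$, $i\ge1$, finds the pivots and the distances $\dist(\cdot,A_i)$. The bunches are found through their inverses, the \emph{clusters} $C_i(w)=\{u\mid w\in B_i(u)\}$.

\begin{lemma}\label{lem:tree}
Let $w\in A_i$. A search from $w$ that scans only edges incident to $C_i(w)$ finds a tree on $C_i(w)$ consisting of shortest paths of $G$ from $w$.
\end{lemma}
\begin{proof}
If $u\in C_i(w)$ and $y$ lies on a shortest path from $w$ to $u$, then
\[
\dist(y,w)=\dist(u,w)-\dist(u,y)<\dist(u,A_{i+1})-\dist(u,y)\le\dist(y,A_{i+1}),
\]
so $y\in C_i(w)$. It therefore suffices to run Dijkstra's algorithm from $w$, admitting a vertex $u$ only when it is reached at distance less than $\dist(u,A_{i+1})$. \qed
\end{proof}

Run these searches for all $i\le k-2$ and $w\in A_i$. The edges at a vertex $u$ are scanned $\sum_{i\le k-2}|B_i(u)|$ times, so the expected time is $O(kqm)$ by Lemma~\ref{lem:bunch}. This yields all rows of $T$ outside $A_{k-1}$. Every vertex reports to every $w\in A_{k-1}$, so the remaining rows are simply $T[w,\lambda]=\dist(w,\lambda)$. Fill them by one search from each set $V_\lambda$, or by one search from each $w\in A_{k-1}$, whichever needs fewer searches. By \eqref{eq:top}, the total expected time is
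\[
O\bigl(m\,(kq+\min\{\ell,\,nq/\ell\})\bigr).
\]

If $k$ exceeds $k_0=\max\{2,\lceil\log\ell\rceil\}$, we build the oracle for $k_0$ instead. This at most doubles $q$, so all bounds above remain valid, and the term $kq$ is then always $O(\sqrt\ell)$. Finally, $\sqrt\ell\le\min\{\ell,n^{k/(2k-1)}\}$, and $\ell\ge n^{k/(2k-1)}$ implies $n\ell^{1/k}/\ell\le n^{k/(2k-1)}$. The time is therefore $O(m\cdot\min\{n^{k/(2k-1)},\ell\})$, which proves Theorem~\ref{thm:oracle}.

\section{The Vertex-Label Spanner}\label{sec:spanner}

In the oracle, the distances to pivots and to the lower bunches are realized by trees. The only obstacle to a spanner is the last level, where each table entry stands for a path that may have many edges. However, the paths with about $x$ edges can all be hit by $O((n/x)\log n)$ vertices. If we take these vertices as $A_0$, the last level shrinks enough to pay for $x$ edges per entry.

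As in Subsection~\ref{sub:time}, we may assume that $k=O(\log n)$. For each label $\lambda$, fix a shortest-path forest rooted at $V_\lambda$, and let $P(v,\lambda)$ be the path from $v$ to its root. For $x=1,2,4,\dots$ with $x\le h$, let $\mathcal P_x$ consist of the paths $P(v,\lambda)$ with at least $x$ and fewer than $2x$ edges.

For each such $x$, choose a set $A_0$ of size $O((n/x)\log n)$ that meets every path of $\mathcal P_x$ in a vertex other than its first. The greedy choice does this: there are at most $n^2$ paths, each has at least $x$ eligible vertices, and so some vertex always hits an $x/n$ fraction of the paths not yet hit. Sample the hierarchy of Subsection~\ref{sub:data} from this $A_0$, and let $H_x$ be the union of the following.
\begin{enumerate}
\item For each $1\le i\le k-1$ with $A_i\ne\emptyset$, a shortest-path forest rooted at $A_i$. We take $p_i(v)$ to be the root of $v$ in this forest.
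\item For each $0\le i\le k-2$ and $w\in A_i$, the tree on $C_i(w)$ from Lemma~\ref{lem:tree}.
\item For each $w\in A_{k-1}$ and $\lambda\in L$, one path $P(y,\lambda)$. The vertex $y$ minimizes $\dist(w,y)+\dist(y,\lambda)$ subject to $p_{k-1}(y)=w$ and $P(y,\lambda)\in\mathcal P_x$. If there is no such $y$, nothing is added.
\end{enumerate}
The spanner $H$ is the union of the graphs $H_x$.

\begin{lemma}\label{lem:edges}
The expected number of edges of $H$ is $O(nq\log n\log h)$.
\end{lemma}
\begin{proof}
Fix $x$. Item 1 adds at most $kn$ edges. Item 2 adds at most $\sum_u\sum_{i\le k-2}|B_i(u)|$ edges, which is at most $knq$ in expectation. Item 3 adds at most $2x\ell|A_{k-1}|$ edges, which by \eqref{eq:top} is $2xq|A_0|=O(nq\log n)$ in expectation. There are $O(\log h)$ values of $x$. \qed
\end{proof}

\begin{lemma}\label{lem:spanner}
For all $v\in V$ and $\lambda\in L$, $\dist(v,\lambda,H)\le(4k-5)\,\dist(v,\lambda)$.
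\end{lemma}
\begin{proof}
We use induction on the number of edges of $P(v,\lambda)$. If there are none, the claim is trivial. Otherwise, let $u$ be the last vertex of the path and $\delta$ its length. Choose $x$ with $P(v,\lambda)\in\mathcal P_x$, and apply Lemma~\ref{lem:key} to the hierarchy of $H_x$.

In case (a), let $z\ne v$ be a vertex of $A_0$ on the path. Then $\dist(v,z)\le\delta<\dist(v,A_1)$, so $z\in B_0(v)$, and item 2 contains a shortest path from $v$ to $z$. Since $P(z,\lambda)$ is a proper suffix of $P(v,\lambda)$, induction gives
\[
\dist(v,\lambda,H)\le\dist(v,z)+(4k-5)\,\dist(z,\lambda)\le(4k-5)\delta .
\]

In case (b), item 1 contains a shortest path from $v$ to $w=p_i(v)$. We claim that $\dist(w,\lambda,H)\le\dist(w,v)+\delta$. If $i\le k-2$, this holds because $u\in C_i(w)$, so item 2 contains a shortest path from $w$ to $u$. If $i=k-1$, then $v$ is one of the candidates for the pair $(w,\lambda)$ in item 3. The chosen vertex $y$ is joined to $w$ by a shortest path from item 1, so
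\[
\dist(w,\lambda,H)\le\dist(w,y)+\dist(y,\lambda)\le\dist(w,v)+\delta .
\]
The claim gives $\dist(v,\lambda,H)\le2\,\dist(v,w)+\delta\le(4k-5)\delta$. \qed
\end{proof}

Lemma~\ref{lem:spanner} holds for every outcome of the sampling, and $H$ is computed in polynomial time. Repeat the construction until $H$ has at most twice the number of edges allowed by Lemma~\ref{lem:edges}. By Markov's inequality, the expected number of attempts is at most two. This proves Theorem~\ref{thm:spanner}.

\end{document}
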